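\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\CP{\mathbb{CP}}
\newcommand\ft{\mathfrak{t}}

\begin{document}

\title[An elementary non-K\"ahler torus action]
{An elementary example of a non-K\"ahler \\ Hamiltonian torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tolman proved that a compact symplectic six-manifold can carry a Hamiltonian
two-torus action with isolated fixed points and still have no invariant
K\"ahler structure. We give a short proof of her theorem. The example is a
symplectic quotient of the real quadric $\bar z_0w_0+z_1w_1+z_2w_2=0$ in
$\C^6$, with the standard symplectic form. An invariant K\"ahler structure on
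it would produce a gradient flow which disconnects a punctured ball. The proof
needs no gluing, no classification theorem and no convexity theorem.
\end{abstract}

\maketitle

\section{Introduction}

A {\bf K\"ahler structure} on a manifold $M$ consists of a symplectic form
$\omega$ and an integrable complex structure $J$ which are {\bf compatible}, in
the sense that $\omega(\cdot,J\cdot)$ is a Riemannian metric. Suppose that a
torus $T$ acts on $M$, and write $\xi_M$ for the vector field generated by
$\xi\in\ft$. A {\bf moment map} for an invariant form $\omega$ is a map
$\phi:M\to\ft^*$ whose components $\phi^\xi=\langle\phi,\xi\rangle$ satisfy
$d\phi^\xi=-i_{\xi_M}\omega$. An action with a moment map is
{\bf Hamiltonian}, and the quotients $\phi^{-1}(c)/T$ at regular values
$c\in\phi(M)$ are its {\bf reduced spaces}.

An effective Hamiltonian action on a compact manifold preserves a K\"ahler
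structure when $\dim M=2\dim T$, by a theorem of Delzant \cite{De}, and when
$\dim M=4$ and $T$ is a circle, by a theorem of Karshon \cite{Ka}. In 1995,
S.~Tolman showed that this fails for two-tori acting on six-manifolds, even if
the fixed points are isolated \cite{To}. She builds her example by gluing
pieces of two toric manifolds, after matching their reductions and the circle
bundles over them. She then derives an obstruction, the extension criterion,
from Atiyah's convexity theorem for closures of complex torus orbits \cite{At}.
Finally, she sorts the invariant symplectic forms into five cases and excludes
each one.

Other constructions have been found since. C.~Woodward obtains an example by
cutting a flag manifold along a locally defined circle action, which comes from
the symplectic cross-section theorem \cite{W}. O.~Goertsches, P.~Konstantis and
L.~Zoller obtain one by applying Thurston's theorem on symplectic fibrations to
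Eschenburg's twisted flag manifold \cite{GKZ1}. They also show that these three
manifolds are diffeomorphic \cite{GKZ2}, and construct infinitely many more
\cite{GKZ3}. In all of these papers the obstruction rests on Atiyah's theorem.
For particular symplectic forms there are also obstructions from equivariant
holomorphic Morse inequalities \cite{Wu} and from Mori theory \cite{LP}.

In this paper we simplify both the construction and the obstruction. Our
manifold is given by three equations in $\C^6$, modulo a torus. One Poisson
bracket shows that the standard form induces a symplectic form on it, and the
stabilizers and the moment map can be read from the coordinates. In place of
Atiyah's theorem we use a mountain pass argument, which needs only that certain
gradient flows commute and are linear near a fixed point. A comparison of
orientations leaves two cases to check. The only results we quote in the proof
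are symplectic reduction and Moser's theorem for area forms on a sphere.

Several ideas are borrowed. The plan of the proof and the choice of cone are
Tolman's, and our criterion is a special case of hers; what we contribute there
is a direct proof. That proof is closest to Woodward's account
\cite[\S2.2]{W}, which considers an unstable manifold and a cone containing
three fixed points before it invokes Atiyah's theorem. As a smooth manifold our
example is Eschenburg's, and conjugated coordinates already occur in its
projection to $\CP^2$ in \cite{GKZ1}. The test for a zero set to be symplectic
is the one used by Donaldson \cite{Do}.

Section~\ref{s_graph} recalls the graph of an action.
Section~\ref{s_criterion} shows that an empty angle in this graph rules out a
compatible invariant complex structure.
Section~\ref{s_example} constructs the example.
Section~\ref{s_varying} finds an empty angle for every invariant symplectic
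form on it, and so proves Tolman's theorem (Theorem~\ref{main}).

\section{The graph}
\label{s_graph}

This section collects some standard facts about invariant spheres and their
moment images. From now on, $T=S^1\times S^1$ and $M$ is a compact connected
six-manifold.

\begin{definition}
An action of $T$ on $M$ is {\bf GKM} (after \cite{GKM}) if it has finitely many
fixed points, and the points with infinite stabilizer form a finite union of
invariant embedded two-spheres. We call these spheres {\bf edges}.
\end{definition}

The torus rotates each edge about two fixed points, its {\bf poles}, which we
call {\bf adjacent}. Linearizing the action at a fixed point $p$, we see that
$T_pM$ is a sum of three planes with pairwise independent weights, and that
these are the tangent planes of the three edges through $p$. In particular,
each edge is a component of the fixed set of a circle, so every invariant
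symplectic form restricts to an area form on it.

\begin{lemma}
\label{edges}
Consider a GKM action, and two invariant symplectic forms $\omega$ and
$\omega'$ with moment maps $\phi$ and $\phi'$. Let $S$ be an edge with poles
$p$ and $q$.
\begin{enumerate}
\item The image $\phi(S)$ is the segment from $\phi(p)$ to $\phi(q)$, and
$\phi(q)-\phi(p)$ is a positive multiple of the weight of the plane $T_pS$,
oriented by $\omega$.
\item There is a number $\kappa_S\neq0$ with
$\phi'(q)-\phi'(p)=\kappa_S\,(\phi(q)-\phi(p))$.
\item The product of the numbers $\kappa_S$ over the three edges through a
fixed point has the same sign at every fixed point.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\alpha$ is the weight, then $\phi|_S=\phi(p)+H\alpha$, where $H$ is the
Hamiltonian of the rotation of $S$. This function vanishes at $p$ and increases
from $p$ to $q$. This proves (1) and (2), and shows that $\kappa_S>0$ exactly
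when $\omega$ and $\omega'$ orient $S$ in the same way.

The three planes in $T_pM$ are inequivalent irreducible representations, so
they are orthogonal for every invariant two-form. The sign in (3) is therefore
the sign at $p$ of the function $(\omega')^3/\omega^3$, which vanishes nowhere
on $M$.
\end{proof}

\section{The angle criterion}
\label{s_criterion}

We now prove the obstruction. Fix a GKM action and an invariant symplectic form
$\omega$ with moment map $\phi$.

\begin{definition}
Let $q\neq r$ be fixed points which are adjacent to a fixed point $p$, but not
to each other. The triple $(p;q,r)$ is an {\bf empty angle} if $p$, $q$ and $r$
are the only fixed points which $\phi$ maps into the cone
$$\phi(p)+\R_{\geq0}\,(\phi(q)-\phi(p))+\R_{\geq0}\,(\phi(r)-\phi(p)).$$
\end{definition}

\begin{theorem}
\label{criterion}
If there is an empty angle, then no invariant complex structure is compatible
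with $\omega$.
\end{theorem}

\begin{proof}
Let $(p;q,r)$ be an empty angle, and suppose that $J$ is such a complex
structure. Translate $\phi$ and choose a basis of $\ft$ so that $\phi=(u,v)$
takes $p$, $q$ and $r$ to $(0,0)$, $(1,0)$ and $(0,1)$.

The gradient of $\phi^\xi$ is $-J\xi_M$; let $g_\xi$ be its time one flow.
Since $J$ is invariant and integrable, both $\xi_M$ and $J\xi_M$ preserve $J$,
and so $[J\xi_M,J\eta_M]=-[\xi_M,\eta_M]=0$. Hence
$g_{\xi+\eta}=g_\xi g_\eta$. The flows also commute with $T$, so they preserve
each fixed point and each edge. Define
$$Y=\{x\in M\mid u(g_\xi x)\geq0\text{ and }v(g_\xi x)\geq0
\text{ for all }\xi\in\ft\}.$$
This set is compact and is preserved by the flows. The fixed points in it are
exactly $p$, $q$ and $r$.

\smallskip
{\em Step 1: $Y$ contains a four dimensional ball $D$ centered at $p$.}
Averaging a holomorphic chart at $p$ over $T$ gives holomorphic coordinates
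$\zeta_1,\zeta_2,\zeta_3$ in which $T$ acts linearly and diagonally, say with
weights $\alpha_k$. Near $p$, the flow $g_{t\xi}$ multiplies $\zeta_k$ by
$e^{t\langle\alpha_k,\xi\rangle}$. Number the coordinates so that the first two
axes lie in the edges $pq$ and $pr$. By Lemma~\ref{edges}, $\alpha_1$ and
$\alpha_2$ are positive multiples of $(1,0)$ and $(0,1)$. Let $D$ be a small
ball about $p$ in $\{\zeta_3=0\}$.

Take $x\in D$ and $\xi\in\ft$. If both entries of $\eta\in\ft$ are positive,
then
$$g_{-t\eta}\,g_\xi x=g_\xi\,g_{-t\eta}x\longrightarrow g_\xi p=p
\qquad\text{as }t\to\infty .$$
A function increases along its gradient flow, so
$\phi^\eta(g_\xi x)\geq\phi^\eta(p)=0$. Letting $\eta$ tend to $(1,0)$ and to
$(0,1)$ shows that $x\in Y$.

\smallskip
{\em Step 2: the only critical points of $h=u+v:M\to\R$ which lie in $Y$ are
$p$, $q$ and $r$.}
Any other critical point $x\in Y$ is not fixed, but has infinite stabilizer,
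and it lies on an edge on which $h$ is constant. For generic $\xi$, the points
$g_{t\xi}x$ tend to the two poles of this edge as $t\to\pm\infty$. So $Y$
contains two adjacent fixed points at which $h$ has the same value. This is
impossible, because $h(p)=0$, $h(q)=h(r)=1$, and $q$ is not adjacent to $r$.

\smallskip
{\em Step 3: $D\smallsetminus\{p\}$ is disconnected.}
The gradient flow of $h$ preserves $Y$, so the maximum of $h$ on $Y$ is
attained only at critical points, that is, at $q$ and $r$. By compactness,
there is a number $m<1$ such that
\begin{equation}
\label{gap}
u\neq v\quad\text{on}\quad Y\cap\{h>m\}.
\end{equation}
Let $x\in D\smallsetminus\{p\}$. Its trajectory under the gradient flow of $h$
comes out of $p$, so $h(x)>0$. The forward limit points of the trajectory are
critical points in $Y$, so $h$ increases to $1$ along it. By \eqref{gap}, $u-v$
has a constant sign $\epsilon(x)$ on the part of the trajectory where $h>m$.
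This sign can be read off at a finite time, so $\epsilon$ is locally constant
on $D\smallsetminus\{p\}$. It is positive on the first axis, because $v=0$ on
the edge $pq$. It is negative on the second axis, because $u=0$ on the edge
$pr$.

\smallskip
Since a punctured four dimensional ball is connected, $J$ cannot exist.
\end{proof}

\section{Constructing the example}
\label{s_example}

Here we define the manifold and verify all of its properties except the absence
of K\"ahler structures.

Give $\C^6=\C^3\times\C^3$ the coordinates
$\zeta=(z,w)=(z_0,z_1,z_2,w_0,w_1,w_2)$ and the symplectic form
$i\sum d\zeta_k\wedge d\bar\zeta_k$. Let $L\subset\C^6$ be defined by
\begin{equation}
\label{equations}
f:=\bar z_0w_0+z_1w_1+z_2w_2=0,\qquad |z|^2+2|w_0|^2=4,\qquad |w|^2=1 .
\end{equation}
Two commuting two-tori $K$ and $T$ act on $\C^6$ by
\begin{align*}
(\lambda,\mu)\cdot(z,w)&=(\lambda z_0,\ \lambda z_1,\ \lambda z_2,\
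\lambda^2\mu w_0,\ \mu w_1,\ \mu w_2),\\
(t_1,t_2)\cdot(z,w)&=(z_0,\ t_1z_1,\ t_2z_2,\ w_0,\ t_1^{-1}w_1,\ t_2^{-1}w_2).
\end{align*}
The first multiplies $f$ by $\lambda\mu$ and the second preserves $f$, so both
act on $L$. Put
$$M=L/K,\qquad \phi=\big(|z_1|^2-|w_1|^2,\ |z_2|^2-|w_2|^2\big):M\to\R^2 .$$
Let $e_0,e_1,e_2$ be the standard basis of $\C^3$. For $i\neq j$ there is
exactly one point of $M$ with $z\in\C e_i$ and $w\in\C e_j$. We name these six
points as follows.
$$
\begin{array}{c|cccccc}
 & P_1&P_2&P_3&P_4&P_5&P_6\\ \hline
ij & 01&10&20&02&12&21\\
\phi&(-1,0)&(2,0)&(0,2)&(0,-1)&(4,-1)&(-1,4)
\end{array}
$$

\begin{lemma}
\label{exists}
The space $M$ is a compact six-manifold, the standard form induces a symplectic
form $\omega$ on it, and $T$ acts effectively with moment map $\phi$. Moreover,
\begin{enumerate}
\item $M$ is simply connected,
\item every stabilizer is connected, and
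\item the action is GKM, with fixed points $P_1,\dots,P_6$ and with one edge
$P_kP_l$ for each odd $k$ and even $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to a nonzero constant, the Poisson bracket of $\operatorname{Re}f$ and
$\operatorname{Im}f$ is
$$B=\sum_k\left(\Big|\frac{\partial f}{\partial\zeta_k}\Big|^2
-\Big|\frac{\partial f}{\partial\bar\zeta_k}\Big|^2\right)
=|z|^2+|w_1|^2+|w_2|^2-|w_0|^2 .$$
Therefore $N=\{f=0,\ B>0\}$ is a ten dimensional symplectic submanifold of
$\C^6$, invariant under $K\times T$. On $L$ we have $B=5-4|w_0|^2\geq1$. So $L$
lies in $N$, and it is a level set of the moment map
$(|z|^2+2|w_0|^2,|w|^2)$ of $K$ on $N$. Since $z\neq0$ and $w\neq0$ on $L$, the
torus $K$ acts freely there. Thus $M$ is a smooth compact symplectic quotient
of $N$, and the moment map of $T$ descends to $\phi$.

The map $(z,w)\mapsto z/|z|$ makes $L$ a bundle over $S^5$, whose fiber is the
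unit sphere in the complex plane $\{w\mid f(z,w)=0\}$. Dividing by $K$, we see
that $M$ is a $\CP^1$-bundle over $\CP^2$. This proves (1).

The stabilizer of $[z,w]$ in $T$ is isomorphic to that of $(z,w)$ in
$K\times T$. On $K\times T$ use the coordinates
$(s_0,s_1,s_2,\gamma)=(\lambda,\lambda t_1,\lambda t_2,\lambda\mu)$. Then $z_k$
is multiplied by $s_k$, and $w_k$ by $\gamma s_k^{\pm1}$. So fixing the pair
$(z_k,w_k)$ is no condition if both entries vanish, determines $s_k$ as a power
of $\gamma$ if exactly one vanishes, and forces $s_k=\gamma=1$ if neither does.
Hence the stabilizer is a torus. It has one circle factor for each $k$ with
$z_k=w_k=0$, and one more if $z$ and $w$ have disjoint supports. This proves
(2), and shows that the action is effective.

There is at most one $k$ with $z_k=w_k=0$, since otherwise $f$ would have
exactly one nonzero term. It follows that the fixed points are the six points
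in the table, and that the points with infinite stabilizer make up the nine
sets
$$\{z\in\C e_k\},\qquad\{w\in\C e_k\},\qquad\{z_k=w_k=0\}\qquad(k=0,1,2).$$
The first is a fiber of $M\to\CP^2$, and the other two are sections over the
line $z_k=0$. So all nine are spheres. Reading their poles from the table gives
(3).
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.75]
\fill[black!12] (2,0)--(-2.3,0)--(-2.3,4.3)--cycle;
\draw[thick] (-1,0)--(2,0)--(0,2)--(0,-1)--(4,-1)--(-1,4)--cycle;
\draw[thick] (-1,0)--(0,-1);
\draw[thick] (2,0)--(4,-1);
\draw[thick] (0,2)--(-1,4);
\foreach \x/\y in {-1/0,2/0,0/2,0/-1,4/-1,-1/4} \fill (\x,\y) circle (3pt);
\node[below left] at (-1,0) {$P_1$};
\node[below left] at (2,0) {$P_2$};
\node[below left] at (0,2) {$P_3$};
\node[below] at (0,-1) {$P_4$};
\node[below] at (4,-1) {$P_5$};
\node[above right] at (-1,4) {$P_6$};
\end{tikzpicture}
\caption{The images of the nine edges under $\phi$. The empty angle
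$(P_2;P_1,P_3)$ is shaded.}
\label{figure}
\end{figure}

It remains to identify the reduced spaces, which play no part in the
obstruction. Their topology is also given by a general theorem of Karshon and
Tolman \cite{KT}, but it can be seen directly.

\begin{lemma}
\label{reduced}
For every $c\in\phi(M)$, the space $M_c=\phi^{-1}(c)/T$ is a point or a
topological two-sphere. If $c$ is regular, then $M_c$ is symplectomorphic to
$\CP^1$ with a multiple of the Fubini--Study form.
\end{lemma}

\begin{proof}
Write $c=(c_1,c_2)$ and $c_0=3-c_1-c_2$. By \eqref{equations},
$|z_0|^2+|w_0|^2=c_0$ on $\phi^{-1}(c)$. On this level, the functions
$y=|w_0|^2$, $m_1=2z_1w_1$ and $m_2=2z_2w_2$ separate the orbits of the
subtorus $\gamma=1$ of $K\times T$. They identify $M_c$ with the set of
solutions of
\begin{gather*}
0\leq y\leq\min(1,c_0),\qquad |m_1+m_2|=\rho:=2\sqrt{y(c_0-y)},\\
\sqrt{|m_1|^2+c_1^2}+\sqrt{|m_2|^2+c_2^2}=\ell:=5-c_0-2y,
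\end{gather*}
modulo simultaneous rotation of $m_1$ and $m_2$.

Rotate so that $m_2=\rho-m_1$. The last equation now says that the distances
from $(m_1,0)\in\C\times\R$ to the foci $(0,|c_1|)$ and $(\rho,-|c_2|)$ add up
to $\ell$. The segment between the foci meets the plane $\C\times0$; let $d$ be
its length. For fixed $y$, the set $E_y$ of solutions $m_1$ is therefore an
ellipse if $\ell>d$, a point if $\ell=d$ (a segment when $c=0$), and empty if
$\ell<d$.

Let $y_1$ be the largest $y$ for which $E_y$ is nonempty. Both $\ell$ and
$\ell^2-d^2=8y^2-20y+\text{const}$ are strictly decreasing for $y\leq1$, so
$E_y$ is an ellipse for $0\leq y<y_1$. At $y=1$ we would have
$\ell=c_1+c_2\leq d$. So either $\ell=d$ at $y_1$, or else $y_1=c_0$. If
$y_1>0$, the sets $\{y\}\times E_y$ sweep out a closed disk in the first case
and a closed annulus in the second. A rotation remains to be divided out only
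where $\rho=0$, and it collapses each boundary circle to a point. Hence $M_c$
is a sphere. If $y_1=0$, then $M_c$ is a point.

At a regular value the stabilizers are finite, hence trivial, so $M_c$ is a
smooth symplectic surface. The last claim now follows from Moser's theorem that
two area forms on $S^2$ with the same integral are diffeomorphic \cite{Mo}.
\end{proof}

\begin{remark}
The spheres at singular values are also symplectomorphic to $\CP^1$, away from
the finitely many nonfree orbits. Indeed, the area of the regular reduced
spaces is piecewise linear in $c$ \cite{DH}, hence bounded. Since each compact
subset of the free part of $M_c$ deforms into the nearby regular reduced
spaces, this free part has finite area. Moser's theorem remains true for area
forms of finite area on a punctured sphere \cite{GS}.
\end{remark}

\begin{remark}
The vectors $(z_0,\bar z_1,\bar z_2)/|z|$ and $w$ are orthonormal. This
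identifies $L$ with $SU(3)$, and $M$ with Eschenburg's biquotient as presented
in \cite{GKZ2}. Figure~\ref{figure} is Tolman's picture, up to a change of
basis and of edge lengths. We use neither fact.
\end{remark}

\section{Varying the symplectic form}
\label{s_varying}

The empty angle in Figure~\ref{figure} shows that $\omega$ is not part of an
invariant K\"ahler structure. To finish, we find an empty angle for every other
invariant symplectic form.

\begin{theorem}[Tolman]
\label{main}
There is an effective Hamiltonian action of a two-torus on a compact symplectic
six-manifold $M$ which preserves no K\"ahler structure on $M$, and for which
\begin{enumerate}
\item $M$ is simply connected,
\item every stabilizer is connected,
\item the fixed points are isolated, and
\item every reduced space is symplectomorphic to $\CP^1$, and hence is
K\"ahler.
\end{enumerate}
\end{theorem}

\begin{proof}
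Take the manifold of Section~\ref{s_example}. Properties (1)--(4) hold by
Lemmas~\ref{exists} and~\ref{reduced}. Suppose that $(\omega',J)$ is an
invariant K\"ahler structure. By (1), $\omega'$ has a moment map $\phi'=(u,v)$.
Put $Q_k=\phi'(P_k)$. By Lemma~\ref{edges}, the image of each edge under
$\phi'$ is a segment of positive length, parallel to its image in
Figure~\ref{figure}.

Translate $\phi'$ so that the horizontal segment $Q_1Q_2$ and the vertical
segment $Q_3Q_4$ lie on the axes. Then $Q_1=(-a,0)$ and $Q_4=(0,-a)$ for some
$a\neq0$. Dividing $\omega'$ and $\phi'$ by $a$, and replacing $J$ by $-J$ if
$a<0$, we may assume that $a=1$. The slopes of the remaining edges then give,
for some $b\in\R$,
\begin{align*}
Q_1&=(-1,0), & Q_2&=(b,0), & Q_3&=(0,b),\\
Q_4&=(0,-1), & Q_5&=(b+2,-1), & Q_6&=(-1,b+2).
\end{align*}
The number $\kappa_S$ equals $1$ for the edges $P_1P_4$, $P_2P_5$ and $P_3P_6$.
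Along the path $P_3P_2P_1P_6P_5$ it takes the values
$$\frac b2,\qquad\frac{b+1}3,\qquad\frac{b+2}4,\qquad\frac{b+3}5 .$$
By Lemma~\ref{edges}(3), applied at $P_2$, $P_1$ and $P_6$, the numbers
$b(b+1)$, $(b+1)(b+2)$ and $(b+2)(b+3)$ are nonzero and have the same sign.
Hence $b>0$ or $b<-3$.

If $b>0$, the cone of $(P_2;P_1,P_3)$ is $\{v\geq0,\ u+v\leq b\}$. It misses
$Q_4$ and $Q_5$, where $v=-1$, and $Q_6$, where $u+v=b+1$.

If $b<-3$, the cone of $(P_5;P_4,P_6)$ is $\{v\leq-1,\ u+v\geq b+1\}$. It
misses $Q_1$ and $Q_2$, where $v=0$, and $Q_3$, where $u+v=b$.

Fixed points whose indices have the same parity are not adjacent. So in both
cases we have an empty angle, contrary to Theorem~\ref{criterion}.
\end{proof}

\end{document}
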